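\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\calo}{\mathcal O}
\newcommand{\calw}{\mathcal W}
\newcommand{\mm}{\mathbf m}
\newcommand{\ey}{\mathrm e_y}
\newcommand{\br}[1]{\langle #1\rangle}

\title{Chern numbers classify flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Borel and Hirzebruch found two invariant complex structures with different
Chern numbers on $U(4)/(U(2)\times U(1)\times U(1))$. Using localisation on the
complete flag variety we show that this is the rule: two varieties of partial
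flags in complex vector spaces have the same Chern numbers only if they are
isomorphic.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The flag manifold $U(n)/(U(m_1)\times\dots\times U(m_r))$ is a basic example of
a compact manifold with several algebraic structures. Each ordering
$\mm=(m_1,\dots,m_r)$ of the block sizes identifies it with the Fano variety
$X_\mm$ of flags in $\CC^n$ whose successive quotients have dimensions
$m_1,\dots,m_r$. The reversed ordering $\overline\mm=(m_r,\dots,m_1)$ gives an
isomorphic variety. All orderings give the same Hodge numbers, and the subject of
this paper is whether Chern numbers tell them apart.

Any single Chern number of $X_\mm$ can be computed by localisation. The result is
a large alternating sum, which is hard to compare for two arbitrary orderings. We
avoid evaluating such sums by collecting them into polynomials and determining
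only the lowest terms. Let $Y$ be the variety of complete flags in $\CC^n$ and
$L^\mu$ the line bundle of weight $\mu\in\ZZ^n$ on $Y$. Write
$\alpha_{ij}=e_i-e_j$ and
\[
\br\mu=\sum_p(-y)^p\chi(Y,\Omega_Y^p\otimes L^\mu),\qquad
D(\mu)=\prod_{i<j}\frac{\mu_i-\mu_j+j-i}{j-i}.
\]

\begin{theorem}\label{thm:leading}
Let $1\le i<j<k\le n+1$ and $s\ge1$ be integers, and let $\nu\in\ZZ^n$ satisfy
$\nu_1=\dots=\nu_{k-1}=0$. Put
\[
i'=\min(i,s),\qquad j'=\max(j,k-s),\qquad e=(i-s)_++(k-j-s)_+,
\]
where $x_+=\max(x,0)$. Then
\[
\br{s\alpha_{ij}+\nu}\equiv y^{e}\,D(s\alpha_{i'j'}+\nu)\pmod{y^{e+1}}.
\]
\end{theorem}

The exponent $e$ is a piecewise linear function of $s$ whose corners are at $i$
and $k-j$. By varying $s$ we can therefore locate a single root among the many
that occur in a tangent bundle.

The question goes back to Borel and Hirzebruch \cite[\S24.11]{bh}, who showed that
the diffeomorphic fivefolds $X_{(1,2,1)}$ and $X_{(1,1,2)}$ have $c_1^5=4860$ and
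$c_1^5=4500$. Their example was the first evidence on Hirzebruch's problem about
the topological invariance of the Chern numbers of projective varieties
\cite[Problem 31]{hir54}, which was solved by Kotschick \cite{kot}. Hirzebruch
returned to the example in \cite{hir05}, and Kotschick and Terzi\'c \cite{kt}
extended it to the series with block sizes $(1,1,m)$. Grama, Negreiros and
Oliveira \cite{gno} computed Chern numbers of further flag manifolds, and
Kotschick and Thung \cite{kth} treated two flag manifolds of $G_2$. These works
deal with particular spaces or families. As far as we know, the problem of whether
Chern numbers distinguish the orderings for arbitrary block sizes has remained
open. We solve it.

\begin{theorem}\label{thm:main}
Let $\mm$ and $\mm'$ be sequences of positive integers, each with at least two
terms. If $X_\mm$ and $X_{\mm'}$ have the same dimension and the same Chern
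numbers, then $\mm'=\mm$ or $\mm'=\overline\mm$. In particular
$X_\mm\cong X_{\mm'}$.
\end{theorem}

\begin{corollary}\label{cor}
Two invariant complex structures on $U(n)/(U(m_1)\times\dots\times U(m_r))$ define
the same complex cobordism class if and only if they are biholomorphic. If
$r\ge2$ and the $m_a$ are pairwise distinct, exactly $r!/2$ classes occur.
\end{corollary}

The proof uses only the numbers
$\chi(X,\Omega_X^p\otimes\psi^sT_X\otimes\psi^zT_X)$, where $\psi^s$ and $\psi^z$
are Adams operations. One Adams operation recovers the blocks of $\mm$ and
$\overline\mm$ taken together, and the second separates the two orderings. The
anticanonical degree used by Borel and Hirzebruch is not sufficient in general:
in \S\ref{subsec:example} we give two diffeomorphic, non-isomorphic flag varieties
with the same anticanonical Hilbert polynomial. Flag manifolds of the other simple
Lie groups are not treated here.

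\section{Flag varieties}\label{sec:flags}

\subsection{Invariant complex structures}

Let $\mm=(m_1,\dots,m_r)$ have sum $n$, with $r\ge2$. The invariant complex
structures on $U(n)/(U(m_1)\times\dots\times U(m_r))$ correspond to the orderings
of the $r$ factors, and the resulting complex manifolds are the $X_{\mm'}$ with
$\mm'$ a rearrangement of $\mm$ \cite[\S13]{bh}. Passing to annihilators gives
$X_\mm\cong X_{\overline\mm}$. Corollary~\ref{cor} therefore follows from
Theorem~\ref{thm:main}.

We regard $\mm$ as the partition of $\{1,\dots,n\}$ into consecutive intervals of
lengths $m_1,\dots,m_r$, called \emph{blocks}. We identify the positive root
$\alpha_{ij}$, $i<j$, with the pair $(i,j)$, and encode $\mm$ by the function
\[
S(i,j)=\begin{cases}1&\text{if $i$ and $j$ lie in the same block,}\\
0&\text{otherwise.}\end{cases}
\]
For a function $f$ on the positive roots put $\overline f(i,j)=f(n+1-j,n+1-i)$.
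Then $\overline S$ encodes $\overline\mm$.

\subsection{The flag tower}

Let $0=V_0\subset V_1\subset\dots\subset V_n=\CC^n$ be the tautological flag on
$Y$. Put $L_i=(V_i/V_{i-1})^*$ and $L^\mu=\bigotimes L_i^{\mu_i}$. The projection
$\pi:Y\to X=X_\mm$ is a tower of projective bundles, and in the Grothendieck ring
$K(Y)$ we have
\begin{equation}\label{tangent}
T_Y=\sum_{\alpha>0}L^\alpha,\qquad
\pi^*\psi^sT_X=\sum_{\alpha>0}(1-S(\alpha))L^{s\alpha}.
\end{equation}

For a smooth projective variety $Z$ and $F\in K(Z)$ write
\[
\ey(Z,F)=\sum_p(-y)^p\chi(Z,\Omega_Z^p\otimes F).
\]
If $\varpi$ is a projective bundle with fibre $\PP^c$, then
$R^q\varpi_*\Omega^p_{\varpi}$ is the structure sheaf for $p=q\le c$ and is zero
otherwise. So pulling back along $\varpi$ multiplies $\ey$ by $1+y+\dots+y^c$.
Going up the tower, $\ey(Y,\pi^*F)$ is $\ey(X,F)$ times a polynomial which has
constant term $1$ and does not depend on $F$. Comparison with $F=\calo_X$ gives
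\begin{equation}\label{push}
\ey(Y,\pi^*F)=\frac{\ey(Y,\calo_Y)}{\ey(X,\calo_X)}\;\ey(X,F),
\qquad \chi(Y,\pi^*F)=\chi(X,F).
\end{equation}

\section{Localisation and Euler characteristics}\label{sec:loc}

The diagonal torus acts on $Y$ with fixed points indexed by the symmetric group.
We need the following classical case of the holomorphic Lefschetz formula.

\begin{theorem}[Weyl; Atiyah--Bott \cite{ab}]\label{thm:weyl}
For every $\mu\in\ZZ^n$ the equivariant Euler characteristic of $L^\mu$ is
\[
\sum_{\sigma\in \mathfrak S_n}\sigma\left(
\frac{t_1^{\mu_1}\cdots t_n^{\mu_n}}{\prod_{i<j}(1-t_j/t_i)}\right),
\]
and its value at $t_1=\dots=t_n=1$ is $\chi(Y,L^\mu)=D(\mu)$.
\end{theorem}

We call $x_p=p-\mu_p$, $1\le p\le n$, the \emph{coordinates} of $\mu$. Up to a
positive constant, $D(\mu)=\prod_{p<q}(x_q-x_p)$. Thus $D(\mu)$ vanishes exactly
when two coordinates agree, and otherwise its sign is given by the parity of the
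number of inversions of $(x_1,\dots,x_n)$.

\begin{example}[The fivefolds of Borel and Hirzebruch]
Let $n=4$. The weights $2\alpha_{34}$ and $2\alpha_{23}$ have coordinates
$(1,2,1,6)$ and $(1,0,5,4)$, so $D(2\alpha_{34})=0$ and $D(2\alpha_{23})=20$. By
\eqref{tangent} and \eqref{push},
\[
\chi(X_{(1,1,2)},\psi^2T)-\chi(X_{(1,2,1)},\psi^2T)=20.
\]
\end{example}

By \eqref{tangent} and Theorem~\ref{thm:weyl},
\begin{equation}\label{expand}
\br\mu=\chi\Big(Y,\;L^\mu\prod_{\gamma>0}(1-yL^{-\gamma})\Big)
=\sum_{\Gamma}(-y)^{|\Gamma|}D\Big(\mu-\sum_{\gamma\in\Gamma}\gamma\Big),
\end{equation}
where $\Gamma$ runs over the sets of positive roots. Hence $\br\mu$ is a
polynomial in $y$ and $\mu$, equal to $D(\mu)$ at $y=0$. The involution
$\mu\mapsto\mu^*=(-\mu_n,\dots,-\mu_1)$ preserves $D$ and sends $\alpha_{ij}$ to
$\alpha_{n+1-j,\,n+1-i}$. Therefore
\begin{equation}\label{mirror}
\br{\mu^*}=\br\mu .
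\end{equation}

\begin{proposition}\label{prop:invariants}
The dimension and the Chern numbers of $X_\mm$ determine $n$ and, for all
$s,z\in\ZZ$, the polynomials
\[
\sum_{\alpha>0}(1-S(\alpha))\br{s\alpha}\qquad\text{and}\qquad
\sum_{\alpha,\beta>0}(1-S(\alpha))(1-S(\beta))\br{s\alpha+z\beta}.
\]
\end{proposition}

\begin{proof}
Let $F$ be one of $\calo_X$, $\psi^sT_X$ and $\psi^sT_X\otimes\psi^zT_X$. By
Hirzebruch--Riemann--Roch, the coefficients of $\ey(X,F)$ are linear combinations
of Chern numbers whose coefficients depend only on $\dim X$, $s$ and $z$.

The coordinates of $\alpha_{ij}$ are distinct only for $(i,j)=(1,n)$, and
$S(1,n)=0$ because $r\ge2$. So $\chi(X,T_X)=D(\alpha_{1n})=n^2-1$, which
determines $n$. The remaining assertion follows from \eqref{tangent} and
\eqref{push}.
\end{proof}

\section{Leading terms on the flag tower}\label{sec:leading}

For dominant $\mu$ the polynomial $\br\mu$ is, up to normalisation, the value of a
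Hall--Littlewood polynomial at $(1,\dots,1)$. The next relation is the standard
straightening law for these polynomials, see \cite[III.2]{mac} and \cite{jing}. We
include the proof.

\begin{lemma}\label{lem:exchange}
For any two adjacent entries $a,b$ of a weight, the other entries being fixed,
\[
\br{..,a,b,..}=y\br{..,b,a,..}+y\br{..,a+1,b-1,..}-\br{..,b-1,a+1,..}.
\]
\end{lemma}

\begin{proof}
Let $\alpha$ be the simple root and $\sigma$ the transposition belonging to the
two entries. The weights $\nu$ and $\sigma\nu-\alpha$ differ by a transposition of
their coordinates, so $D(\sigma\nu-\alpha)=-D(\nu)$. Since $\sigma$ permutes the
positive roots other than $\alpha$, the Laurent polynomial
$\Phi=(1-yL^\alpha)\prod_{\gamma>0}(1-yL^{-\gamma})$ is $\sigma$-invariant. Hence
$\chi(Y,L^\mu\Phi)=-\chi(Y,L^{\sigma\mu-\alpha}\Phi)$. By \eqref{expand} this
reads $\br\mu-y\br{\mu+\alpha}=-\br{\sigma\mu-\alpha}+y\br{\sigma\mu}$.
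\end{proof}

\subsection{Proof of Theorem \ref{thm:leading}: moving an entry across zeros}

Let $\calw$ be the associative $\QQ[y]$-algebra with generators $w_a$, $a\in\ZZ$,
and relations
\begin{equation}\label{rel}
w_aw_b=y\,w_bw_a+y\,w_{a+1}w_{b-1}-w_{b-1}w_{a+1}.
\end{equation}
It is graded by word length. By Lemma~\ref{lem:exchange}, the rule
$w_{\mu_1}\cdots w_{\mu_n}\mapsto\br\mu$ defines a $\QQ[y]$-linear functional on
the part of length $n$. The set of relations is preserved by reversing words and
replacing each $w_a$ by $w_{-a}$, so this operation is an anti-automorphism of
$\calw$.

\begin{lemma}\label{lem:move}
For $s\ge1$ and $t\ge0$ we have, modulo $y^{t+1}\calw$,
\[
w_0^{s-1+t}w_s\equiv y^t\,w_0^{s-1}w_sw_0^t,\qquad
w_{-s}w_0^{s-1+t}\equiv y^t\,w_0^tw_{-s}w_0^{s-1}.
\]
\end{lemma}

\begin{proof}
We show by induction on $s+t$ that
\begin{equation}\label{ones}
w_0^{s-1+t}w_s\equiv(-1)^{s-1}y^t\,w_1^sw_0^t\pmod{y^{t+1}\calw}.
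\end{equation}
Relation \eqref{rel} with $(a,b)=(0,1)$ gives $w_0w_1=yw_1w_0$, which settles
$s=1$. For $s\ge2$, relation \eqref{rel} with $(a,b)=(0,s)$ gives
\[
w_0^{s-1+t}w_s=y\,w_0^{s-2+t}w_sw_0+y\,w_0^{s-2+t}w_1w_{s-1}
-w_0^{s-2+t}w_{s-1}w_1 .
\]
The second term is divisible by $y^{s-1+t}$, hence by $y^{t+1}$. By induction the
third term, with its sign, is congruent to
\[
(-1)^{s-1}y^t\,w_1^{s-1}w_0^tw_1=(-1)^{s-1}y^{2t}\,w_1^sw_0^t .
\]
If $t=0$, the first term is divisible by $y$ and \eqref{ones} follows. If $t\ge1$,
the third term is divisible by $y^{t+1}$, and \eqref{ones} follows by applying the
case $(s,t-1)$ to the first term.

Comparing \eqref{ones} with its case $t=0$ gives the first congruence of the
lemma. The anti-automorphism gives the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:leading}]
The word of $s\alpha_{ij}+\nu$ is
\[
\big(w_0^{i-1}w_s\big)\,w_0^{j-i-1}\,\big(w_{-s}w_0^{k-j-1}\big)\,
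w_{\nu_k}\cdots w_{\nu_n}.
\]
If $i>s$, apply Lemma~\ref{lem:move} to the first bracket with $t=i-s$. If
$k-j>s$, apply it to the second bracket with $t=k-j-s$. We obtain
$\br{s\alpha_{ij}+\nu}\equiv y^e\br{s\alpha_{i'j'}+\nu}$ modulo $y^{e+1}$, and it
remains to use $\br\mu\equiv D(\mu)$ modulo $y$.
\end{proof}

We will use the exponent in the following form. If $1\le s\le b\le\max(i,k-j)$,
then
\begin{equation}\label{order}
\begin{gathered}
e\ge b-s,\quad\text{with equality if and only if}\\
\max(i,k-j)=b\quad\text{and}\quad\min(i,k-j)\le s.
\end{gathered}
\end{equation}

\subsection{An example: the anticanonical Hilbert polynomial}\label{subsec:example}

This subsection is not needed for the proof of Theorem~\ref{thm:main}.

\begin{proposition}
There are two orderings $\mm,\mm'$ of the same block sizes, with $n=41$ and
$\mm'\ne\mm,\overline\mm$, such that $\chi(X_\mm,K^{-t})=\chi(X_{\mm'},K^{-t})$
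for all $t$.
\end{proposition}

\begin{proof}
Let $v_i$ be the midpoint of the block containing $i$. The $i$th entry of the
weight of $K^{-1}$ is $n+1-2v_i$, so
\[
\chi(X_\mm,K^{-t})=\prod_{i<j}\frac{j-i+2t(v_j-v_i)}{j-i}.
\]
This polynomial has value $1$ at $t=0$. Its roots are the $t$ for which $-(2t+1)$
is the slope of a non-vertical segment joining two of the points $(v_i,i-v_i)$. It
is therefore determined by the multiset of these slopes.

For finitely supported functions $P,Q$ on the plane put
$J(P,Q)=\sum P(p)Q(q)\,\delta_{\mathrm{slope}(p,q)}$, summed over pairs of points
with different abscissae. This is a symmetric bilinear map, invariant under every
homothety $p\mapsto\lambda p$ with $\lambda\neq0$. If $P$ is the indicator
function of the points $(v_i,i-v_i)$, then $J(P,P)$ is twice the multiset of
slopes.

Translate the index set to $\{-20,\dots,20\}$. Given signs
$\sigma=(\sigma_1,\sigma_2,\sigma_4)$, define a partition as follows. For
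$\lambda=1,2,4$ make $\sigma_\lambda[3\lambda,5\lambda]$ a single block, and
divide $-\sigma_\lambda[3\lambda,5\lambda]$ into blocks of sizes
$1,2\lambda-1,1$. All other blocks have size $1$. The block sizes do not depend on
$\sigma$, and reversal replaces $\sigma$ by $-\sigma$.

Merging the three blocks of $[3\lambda,5\lambda]$ replaces the points
$(3\lambda,0),(5\lambda,0)$ by $(4\lambda,\pm\lambda)$. Hence the indicator
function has the form
\[
P_\sigma=P_0+\sigma_1M_1+\sigma_2M_2+\sigma_4M_4,
\]
where $P_0$ is even and $M_1$ is odd under $p\mapsto-p$, and $M_\lambda$ is the
dilate of $M_1$ by $\lambda$. Thus $J(P_0,M_\lambda)=0$ and
$J(M_1,M_2)=J(M_2,M_4)$. So $J(P_\sigma,P_\sigma)$ depends only on
$\sigma_2(\sigma_1+\sigma_4)$ and $\sigma_1\sigma_4$. Take $\sigma=(1,1,-1)$ and
$\sigma'=(1,-1,-1)$.
\end{proof}

By Theorem~\ref{thm:main} these two varieties have different Chern numbers,
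although their anticanonical degrees agree.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Assume that $X_\mm$ and $X_{\mm'}$ have the same dimension and Chern numbers. By
Proposition~\ref{prop:invariants}, $\mm$ and $\mm'$ have the same sum $n$. Let $S$
and $S'$ be the functions encoding them.

\subsection{One Adams operation}

\begin{proposition}\label{prop:linear}
We have $S+\overline S=S'+\overline{S'}$.
\end{proposition}

\begin{proof}
Put $E=S+\overline S-S'-\overline{S'}$. Then $\overline E=E$, and by
Proposition~\ref{prop:invariants} and \eqref{mirror}
\begin{equation}\label{linear}
\sum_{i<j}E(i,j)\br{s\alpha_{ij}}=0\qquad\text{for all }s.
\end{equation}
Suppose $E\ne0$. Let $b$ be the least value of $\max(i,n+1-j)$ on the support of
$E$, and let $a$ be the least value of $\min(i,n+1-j)$ among the pairs in the
support that attain $b$.

Apply Theorem~\ref{thm:leading} with $s=a$, $k=n+1$ and $\nu=0$. By \eqref{order},
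the coefficient of $y^{b-a}$ in \eqref{linear} comes only from the pairs with
$\{i,n+1-j\}=\{a,b\}$. There is one such pair, or there are two which are mirror
images. They have the same nonzero value of $E$, and each contributes this value
times $D(a\alpha_{a,\,n+1-a})$. The coordinates of the last weight are obtained
from $1,\dots,n$ by replacing $a$ by $0$ and $n+1-a$ by $n+1$, so they are
distinct. The coefficient is thus nonzero, a contradiction.
\end{proof}

Put
\[
A=S-S',\qquad B=S-\overline{S'} .
\]
We have to show that $A=0$ or $B=0$. Proposition~\ref{prop:linear} gives
$\overline A=-A$ and $\overline B=-B$.

\begin{lemma}\label{lem:disjoint}
If $A(i,j)\ne0$ and $B(k,l)\ne0$, then the intervals $[i,j]$ and $[k,l]$ are
disjoint.
\end{lemma}

\begin{proof}
Extend $S$ by $S(i,i)=1$, and by $S(i,j)=0$ for $i<1$ or $j>n$. For
$1\le i\le j\le n$ the number
\[
S(i,j)-S(i-1,j)-S(i,j+1)+S(i-1,j+1)
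\]
is $1$ if $[i,j]$ is a block of $\mm$, and $0$ otherwise. By
Proposition~\ref{prop:linear}, the blocks of $\mm$ and $\overline\mm$ together
form the same multiset $\mathcal M$ as the blocks of $\mm'$ and $\overline{\mm'}$.

Cut $\{1,\dots,n\}$ into segments after each index at which two members of
$\mathcal M$ end. Every block of each of the four partitions lies in one segment.
At an index of a segment other than its first, at most one member of $\mathcal M$
begins. So the restriction of any of the four partitions to the segment is
determined by its first block there. The first block of $\mm$ in the segment is
also the first block of $\mm'$ or of $\overline{\mm'}$. Hence on each segment $A$
or $B$ vanishes. Since every pair in the support of $A$ or $B$ lies in one
segment, the lemma follows.
\end{proof}

\subsection{Two Adams operations}

Fix $s,z\in\ZZ$ and consider the bilinear form
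$(f,g)=\sum_{\alpha,\beta>0}f(\alpha)g(\beta)\br{s\alpha+z\beta}$. By
\eqref{mirror} we have $(\overline f,\overline g)=(f,g)$, so even and odd
functions for the involution $f\mapsto\overline f$ are orthogonal. The functions
$1-S$ and $1-S'$ have the same even part, and their odd parts are $-\frac12(B+A)$
and $-\frac12(B-A)$. Proposition~\ref{prop:invariants} says that
$(1-S,1-S)=(1-S',1-S')$, which therefore becomes $(A,B)+(B,A)=0$.

By Lemma~\ref{lem:disjoint}, in each term of this identity $\alpha$ lies entirely
to the left or entirely to the right of $\beta$. Reflection exchanges the two
kinds of terms and preserves their values. Thus
\begin{equation}\label{quadratic}
\sum_{i<j<k<l}\big(A(i,j)B(k,l)+B(i,j)A(k,l)\big)
\br{s\alpha_{ij}+z\alpha_{kl}}=0 .
\end{equation}

From now on suppose, for a contradiction, that $A\ne0$ and $B\ne0$. Let $d$ be the
least index occurring in the support of $B$. Reversing $\mm'$ interchanges $A$ and
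$B$, so by Lemma~\ref{lem:disjoint} we may assume that a smaller index occurs in
the support of $A$. We record three facts.
\begin{enumerate}
\item[(F1)] If $A(i,j)\ne0$ and $i<d$, then $j<d$. This follows from
Lemma~\ref{lem:disjoint}.
\item[(F2)] If $B(k,l)\ne0$, then $d\le k<l\le n+1-d$. This follows from
$\overline B=-B$.
\item[(F3)] The numbers $B(d,l)$, $l>d$, are not all zero, and the nonzero ones
have the same sign. Indeed, the sets $\{l>d:S(d,l)=1\}$ and
$\{l>d:\overline{S'}(d,l)=1\}$ are initial intervals of $\{d+1,\dots,n\}$, so one
contains the other.
\end{enumerate}

Among the pairs with $A(i,j)\ne0$ and $j<d$, let $b$ be the least value of
$\max(i,d-j)$. Let $a$ be the least value of $\min(i,d-j)$ among those that attain
$b$. Since $i<j$,
\[
1\le a\le b,\qquad a+b<d.
\]

\begin{lemma}\label{lem:coefficient}
Let $1\le s\le b$. Then, identically in $z$,
\begin{equation}\label{coefficient}
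\sum A(i,j)B(k,l)\,D(s\alpha_{i'j'}+z\alpha_{kl})=0,
\end{equation}
where $i'=\min(i,s)$, $j'=\max(j,k-s)$, and the sum is over $i<j<d\le k<l$ with
$\max(i,k-j)=b$ and $\min(i,k-j)\le s$. Every term with $A(i,j)\ne0$ satisfies
\begin{equation}\label{range}
\max(i,d-j)=b,\qquad a+b\le i+d-j\le i+k-j\le s+b .
\end{equation}
\end{lemma}

\begin{proof}
Consider a term of \eqref{quadratic} with nonzero coefficient. If $i\ge d$, then
$\max(i,k-j)>b$. If $i<d$, then the coefficient is $A(i,j)B(k,l)$, we have
$j<d\le k$ by (F1) and (F2), and
\[
\max(i,k-j)\ge\max(i,d-j)\ge b.
\]
Apply Theorem~\ref{thm:leading} with $\nu=z\alpha_{kl}$ and take the coefficient
of $y^{b-s}$, using \eqref{order}. This gives \eqref{coefficient} for all integers
$z$, hence as an identity of polynomials. For the terms that remain, the displayed
inequalities are equalities. So $\min(i,d-j)\ge a$ by the definition of $a$, and
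\eqref{range} follows.
\end{proof}

\subsection{The signs of the leading coefficients}

We will contradict \eqref{coefficient} by differentiating it at an integer where
the surviving terms cannot cancel.

\begin{lemma}\label{lem:sign}
Let $1\le i<j<k<l\le n$, $s\ge i$ and $j+s\in\{k,k+1\}$, and put
$F(z)=D(s\alpha_{ij}+z\alpha_{kl})$. Let $z_0$ be an integer with $1\le z_0<k$ and
$l+z_0\le n$.
\begin{enumerate}
\item If $j+s=k+1<l$, then $F=0$.
\item In all other cases, $F'(z_0)\ne0$ if and only if $k-z_0\in\{i,j\}$.
\item If $j+s=k$, then $F'(z_0)$ has sign $(-1)^{i+s}$ when $k-z_0=j$, and sign
$(-1)^{i+s+1}$ when $k-z_0=i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The coordinates are
\[
x_i=i-s\le0,\qquad x_j=j+s,\qquad x_k=k-z,\qquad x_l=l+z,
\]
and $x_p=p$ for all other $p$; we call the latter stationary. In case (1),
$x_j=x_{k+1}$.

In the other cases $x_j\in\{k,l\}$, so the $n-2$ coordinates which do not depend
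on $z$ are distinct. At $z=z_0$ we have $1\le x_k<k$ and $l<x_l\le n$. Thus $x_l$
agrees with exactly one other coordinate, while $x_k$ agrees with another
coordinate if and only if $x_k\notin\{i,j\}$. The zero of $F$ at $z_0$ is
therefore simple if $k-z_0\in\{i,j\}$ and double otherwise. This proves (2).

For (3) we count inversions at $z=z_0+\varepsilon$ with $\varepsilon>0$ small. The
coordinates $x_i$, $x_j$ and $x_l$ form $i-1$, $s-1$ and $z_0$ inversions with
stationary coordinates. The only inversion among $x_i,x_j,x_k,x_l$ is $x_j>x_k$.
Finally, $x_k$ forms $z_0-1$ inversions with stationary coordinates if $k-z_0=j$,
and $z_0-2$ if $k-z_0=i$. The totals are $i+s+2z_0-2$ and $i+s+2z_0-3$.
\end{proof}

By (F2), every integer $z_0$ with $1\le z_0<d$ satisfies the conditions of the
lemma for all $(k,l)$ in the support of $B$.

\subsection{The equations for $s=a$ and $s=a+1$}

First take $s=a$ in Lemma~\ref{lem:coefficient}. By \eqref{range}, the only terms
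have $k=d$ and $\{i,d-j\}=\{a,b\}$, and for them $(i',j')=(a,d-a)$. So
\eqref{coefficient} reads
\[
c\sum_{l>d}B(d,l)\,D(a\alpha_{a,\,d-a}+z\alpha_{dl})=0,
\]
where $c=A(a,d-a)$ if $a=b$, and $c=A(a,d-b)+A(b,d-a)$ if $a<b$. The derivative of
the sum at $z=a$ is nonzero by (F3) and Lemma~\ref{lem:sign}(3), because the sign
there does not depend on $l$. Hence $c=0$. By the definition of $a$, at least one
of the values of $A$ occurring in $c$ is nonzero. We conclude that
\begin{equation}\label{tie}
a<b,\qquad A(a,d-b)=\epsilon,\qquad A(b,d-a)=-\epsilon,\qquad \epsilon=\pm1 .
\end{equation}

We may therefore take $s=a+1$ in Lemma~\ref{lem:coefficient}. By \eqref{range},
$k\le d+1$. If $k=d$, then $\{i,d-j\}$ is $\{a,b\}$ or $\{a+1,b\}$. If $k=d+1$,
then $\{i,d-j\}=\{a,b\}$, and $k-j\le b$ forces $i=b$. The terms of
\eqref{coefficient} are thus of four kinds:
\[
\begin{array}{c|c|c|c|c}
 & (i,j) & k & (i',j') & \text{coefficient}\\ \hline
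\mathrm{I} & (a,\,d-b) & d & (a,\,d-a-1) & \epsilon B(d,l)\\
\mathrm{II} & (b,\,d-a) & d & (a+1,\,d-a) & -\epsilon B(d,l)\\
\mathrm{III} & (b,\,d-a) & d+1 & (a+1,\,d-a) & -\epsilon B(d+1,l)\\
\mathrm{IV} & \{i,d-j\}=\{a+1,b\} & d & (a+1,\,d-a-1) & A(i,j)B(d,l)
\end{array}
\]
We have $j'+s=k$ for kinds I, III and IV, and $j'+s=k+1$ for kind II. So
Lemma~\ref{lem:sign} applies to $(i',j',k,l)$ in every case. By its part (1), the
terms of kind II vanish unless $l=d+1$.

\smallskip
\emph{Case 1: $B(d,d+1)\ne0$.} Differentiate \eqref{coefficient} at $z_0=a$. For
kinds I, III and IV we have $k-z_0=j'+1\notin\{i',j'\}$, so these terms contribute
zero. The term of kind II with $l=d+1$ has nonzero coefficient and $k-z_0=j'$, so
its contribution is nonzero. This is a contradiction.

\smallskip
\emph{Case 2: $B(d,d+1)=0$.} Now all terms of kind II vanish. By (F3), the indices
$d$ and $d+1$ lie in the same block of at least one of $\mm$ and
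$\overline{\mm'}$. Since $B(d,d+1)=0$, they do so in both. Consequently
\[
B(d+1,l)=B(d,l)\qquad\text{for all }l>d+1 .
\]
Differentiate \eqref{coefficient} at $z_0=d-a$. For kind IV we have
$k-z_0=a<i'<j'$, so these terms contribute zero. For kinds I and III we have
$k-z_0=i'$. By Lemma~\ref{lem:sign}(3), the derivative of the factor $D$ is
positive for kind I and negative for kind III. The derivative of
\eqref{coefficient} is therefore
\[
\epsilon\sum_{l>d}p_l\,B(d,l)\qquad\text{with all }p_l>0,
\]
which is nonzero by (F3). This is again a contradiction.

\smallskip
Hence $A=0$ or $B=0$, that is, $\mm'=\mm$ or $\mm'=\overline\mm$.
Theorem~\ref{thm:main} is proved.\qed

\end{document}
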